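\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}
\newcommand{\md}{m_{\mathrm d}}
\newcommand{\lb}{\lambda_{\mathrm b}}
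\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large\bfseries Anderson Localization of the Force-Dark Band\\
and Exponentially Narrow Resonances\\
in Large High-Contrast Elastic Resonator Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Anderson localization in an entire spectral band for
three-dimensional elastic waves. The medium is a homogeneous matrix containing
an infinite array of stiff and heavy resonators, with contrast \(\delta^{-1}\),
spacing \(R\), and independent random densities of relative spread \(w\).
Suppose that one resonator has force-dark modes above all its force-bright
modes; the three rotations of a ball always have this property. If \(R\) is
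large, \(\delta\le cR^{-3}\), and \(w\ge R^{-3/2+\eps}\), then the whole band
generated by these modes is almost surely pure point and exponentially
dynamically localized. The bounds are uniform in \(\delta\) and hold for the
full Lam\'e transmission operator. We then place a finite part of the array,
with \(N\) resonators, in free space and let \(N\to\infty\) at fixed contrast.
With high probability, all but an arbitrarily small fraction of these modes
give scattering resonances of width at most \(\exp(-cN^{1/3})\), and the
limiting absorption constant is at least \(\exp(cN^{1/3})\). For balls this
accounts for about \(3N\) of the \(6N\) subwavelength modes.
\end{abstract}

\section{Introduction}

\subsection{The large-cluster problem}

Stiff and heavy inclusions in a soft matrix are the building blocks of locally
resonant elastic metamaterials \cite{Liu2000}. When the stiffness and density
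contrasts both equal \(\delta^{-1}\), a cluster of \(N\) inclusions has \(6N\)
modes at frequencies \(\omega\asymp\delta^{1/2}\). Gao \cite{Gao2026} proved a
pole-subtracted limiting absorption principle for such a cluster and showed
that its leading radiation is determined by the total force exerted on the
matrix. A simple mode with nonzero force is \emph{bright} and has width of
order \(\delta\). A simple \emph{force-dark} mode has width \(O(\delta^2)\).

That theory fixes the cluster and sends \(\delta\) to zero. A metamaterial
sample lies in the opposite regime: the contrast is fixed, the number of
resonators is large, and no two of them are exactly alike. We ask what becomes
of the widths and of the limiting absorption principle in this regime.

We answer this for the force-dark modes above the bright spectrum. In a dilute
array, a weak disorder localizes all of them. They then reach the continuum
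only by tunnelling to the surface of the sample, and their widths are
exponentially small in their depth.

\subsection{Standing assumptions and main conclusions}

The matrix has density \(\rho_0>0\) and isotropic tensor \(C_0\), with Lam\'e
parameters \(\mu_0>0\) and \(3\lambda_0+2\mu_0>0\). The reference resonator
\(D\subset B(0,1)\) is a finite union of \(C^{2,\alpha}\) domains with disjoint
closures, and \(\R^3\setminus\overline D\) is connected. On each component it
carries a constant positive definite isotropic tensor \(C_D\) and a constant
density \(\rho_D>0\).

If \(\phi\) is rigid on each component of \(D\), let \(U_\phi\) be its extension
by the decaying solution of the static Lam\'e system outside \(D\). The
capacitance form
\[
  \int_{\R^3\setminus\overline D}C_0e(U_\phi):e(U_{\phi'})\dd x
\]
has eigenvalues \(0<\lambda_1\le\dots\le\lambda_m\) relative to the mass form
\(\int_D\rho_D\phi\cdot\phi'\dd x\). Let \(\phi_1,\dots,\phi_m\) be real
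mass-orthonormal eigenvectors, and put \(U_k=U_{\phi_k}\). The total force of
\(\phi\) is the integral over \(\partial D\) of the exterior traction of
\(U_\phi\). The force map has rank three, and its kernel is the kernel of the
leading radiation matrix \cite[Theorem~5.4]{Gao2026}. Let \(\lb\) be the
largest eigenvalue that has an eigenvector with nonzero force, and set
\[
  \sD=\{k:\lambda_k>\lb\},\qquad \md=|\sD|,\qquad
  \lambda_*=\min_{k\in\sD}\lambda_k .
\]
Every mode indexed by \(\sD\) is force-dark.

\begin{assumption}\label{ass:standing}
We suppose that \(\md\ge1\). We fix \(\Theta,\kappa\ge1\), \(\eps\in(0,1)\),
\(w_+>0\), and an interval \(I=(E_-,E_+)\) such that
\[
  \lb<E_-<\frac{\lambda_*}{1+w_+},\qquad \lambda_m<E_+<\infty .
\]
The resonators are \(D_j=x_j+D\). Their centers are deterministic, satisfy
\(|x_i-x_j|\ge R\) for \(i\ne j\), and meet every ball of radius \(\Theta R\).
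The coefficients are
\[
  (C_\delta,\rho_\delta)=(\delta^{-1}C_D,\ \delta^{-1}\sigma_j\rho_D)
  \ \text{ in }D_j,\qquad
  (C_\delta,\rho_\delta)=(C_0,\rho_0)\ \text{ elsewhere}.
\]
The \(\sigma_j\) are independent random variables with values in \([1,1+w]\)
and probability densities bounded by \(\kappa/w\).
\end{assumption}

The lattice \(R\Z^3\) is admissible, and so are amorphous arrangements. For the
unit ball, the translations are bright, the rotations are dark, and
\cite[Section~6.1]{Gao2026} gives
\[
  \lb=\frac{9\mu_0(\lambda_0+2\mu_0)}{\rho_D(2\lambda_0+5\mu_0)},\qquad
  \lambda_*=\frac{15\mu_0}{\rho_D}>\frac{10}{3}\,\lb .
\]
Thus balls satisfy the assumption for every pair of materials, with \(m=6\),
\(\md=3\), and \(w_+=7/3\).

Let \(\cL=-\rho_\delta^{-1}\nabla\cdot(C_\delta e(\cdot))\) be the self-adjoint
operator in \(L^2(\R^3,\rho_\delta\dd x)^3\) with form domain \(H^1(\R^3)^3\).
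Put \(H=\delta^{-1}\cL\) and \(P=\one_I(H)\). The energy \(E\) of \(H\)
corresponds to the frequency \(\omega=(\delta E)^{1/2}\). Fix
\(\chi\in C_c^\infty(B(0,1/4))\) equal to one on \(B(0,1/8)\), and define the
cutoff modes
\begin{equation}\label{eq:modes}
  v_{jk}(x)=\chi\bigl((x-x_j)/R\bigr)\,U_k(x-x_j).
\end{equation}
We write \(\one_x\) for the indicator of \(B(x,R)\).

\begin{theorem}\label{thm:localization}
Under Assumption~\ref{ass:standing}, there are \(R_0,c_0,c,C>0\) such that the
following assertions hold whenever
\begin{equation}\label{eq:regime}
  R\ge R_0,\qquad 0<\delta\le c_0R^{-3},\qquad R^{-3/2+\eps}\le w\le w_+ .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every realization, the spectrum of \(H\) in \(I\) lies within
\(CR^{-3}\) of \(\bigcup_{k\in\sD}[\lambda_k/(1+w),\lambda_k]\). It carries the
dark modes of every resonator:
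\[
  \norm{v_{jk}-Pv_{jk}}\le CR^{-3/2}\norm{v_{jk}}
  \qquad\text{for all \(j\) and all \(k\in\sD\)}.
\]
\item There is \(C_R\), independent of \(\delta\) and \(w\), such that
\[
  \EE\Bigl[\sup_{|h|\le1}\norm{\one_x\,h(H)P\,\one_{x'}}\Bigr]
  \le C_R\exp\bigl(-cR^{-3/2}|x-x'|\bigr),\qquad x,x'\in\R^3,
\]
where the supremum is over Borel functions.
\item Almost surely, the range of \(P\) has an orthonormal basis of
exponentially decaying eigenfunctions of \(H\).
\end{enumerate}
\end{theorem}

By (i), \(I\) contains a complete band, separated by gaps from the rest of the
spectrum. The choice \(h(E)=\cos(t\sqrt{\delta E})\) in (ii) shows that elastic
waves in this band do not spread, uniformly in time and in the contrast. The
volume fraction is of order \(R^{-3}\), so the required disorder is roughly its
square root. In particular, any fixed \(w\in(0,w_+]\) suffices in a dilute
enough array. The condition on \(\delta\) says that the resonators carry most
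of the mass.

For the second theorem, let
\[
  \Lambda=B(0,L),\qquad J_L=\{j:|x_j|\le L-R\},\qquad N=|J_L|\asymp(L/R)^3 .
\]
Let \(\cL_L\) be the operator on \(\R^3\) in which only the resonators indexed
by \(J_L\) are present. Its resonances \(\zeta\) are the poles of the
continuation of
\[
  \cR_L(z)=\one_\Lambda(\cL_L-z)^{-1}\one_\Lambda,\qquad z=\zeta^2,
\]
from \(\operatorname{Im}z>0\) across \((0,\infty)\). The multiplicity of a pole
is the dimension of the span of the ranges of its singular Laurent
coefficients. For each \(L\), the boundary value \(\cR_L(\omega^2+\ii0)\) exists
for all \(\omega>0\) \cite[Proposition~2.3]{Gao2026}.

\begin{theorem}\label{thm:resonances}
Under Assumption~\ref{ass:standing}, fix \(R,\delta,w\) satisfying
\eqref{eq:regime}. There are \(c,C>0\) such that the following assertions hold
for all large \(L\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
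\item Let \(C\log L\le b\le L\). With probability at least \(1-e^{-cb}\), the
operator \(\cL_L\) has at least \((\md-Cb/L)N\) resonances, counted with
multiplicity, such that
\[
  \operatorname{Re}\zeta^2\in\delta I,\qquad |\operatorname{Im}\zeta|\le e^{-cb}.
\]
\item With probability at least \(1-e^{-cL}\),
\[
  \sup_{\omega^2\in\delta I}\norm{\cR_L(\omega^2+\ii0)}\ge e^{cL}.
\]
\end{enumerate}
\end{theorem}

Taking \(b\) proportional to \(L\), we obtain for every \(\theta>0\) at least
\((\md-\theta)N\) resonances of width at most \(\exp(-c_\theta N^{1/3})\). For
comparison, the rotational resonances of one ball have width of order
\(\delta^2\).

\subsection{Contributions}

There is no potential barrier between elastic resonators. The matrix supports
waves at every positive frequency, and static fields decay algebraically. The
barrier has to be created by the array itself, and the two kinds of modes play
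different roles in this.

Above \(\lb\), all bright modes respond out of phase with the matrix. Together
they screen elastic fields on the length \(R^{3/2}\), so each resonator
interacts with about \(R^{3/2}\) others. A dark mode has a static field of size
\(|x|^{-2}\), and the rest of the array shifts its energy by only
\(O(R^{-3})\). At a given energy, a resonator is therefore resonant with
probability \(O(R^{-3}/w)\). Localization follows when the product
\(R^{3/2}\cdot R^{-3}/w\) is small.

Proposition~\ref{prop:gap} proves both effects in one deterministic estimate.
It holds for arbitrary arrangements, with constants independent of the contrast
and of the number of resonators. It allows an arbitrary mixture of resonators
tuned above and below the given energy, which is needed in the interior of the
band.

A change of one density is a perturbation of infinite rank. We detune the
resonant sites in their rigid coordinates only, so that the probabilistic step
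needs only scalar Cauchy transforms. The argument therefore applies to the full
transmission operator, with no capacitance approximation.

\subsection{Relation to earlier work}

Resonances of a fixed number of hard elastic inclusions are studied in
\cite{ChenGaoLiRen2025,LiSini2026,Gao2026}. We take from \cite{Gao2026} the
model, the distinction between bright and force-dark modes, and the eigenvalues
of the ball. Three-dimensional localization of elastic waves was reported
experimentally in \cite{Hu2008}, for a network of brazed beads.

Rigorous localization of classical waves in the continuum goes back to Figotin
and Klein \cite{FigotinKlein1996}. Klein and Koines \cite{KleinKoines2004}
developed a framework that includes elasticity. These works localize the states
that disorder creates in a spectral gap of a periodic medium. We are not aware
of an earlier theorem that localizes a complete band of the underlying crystal
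for a classical wave equation in \(\R^3\). For Schr\"odinger operators, Klopp
\cite{Klopp1995} proved localization in the band generated by deep wells, where
the potential supplies the barrier.

For high-contrast acoustic resonators, Ammari, Davies, and Hiltunen
\cite{AmmariDaviesHiltunen2024} studied localization through the capacitance
matrix. Ammari, Barandun, Qiu, and Uhlmann \cite{AmmariBarandunQiuUhlmann2026}
treat the capacitance operator of a one-dimensional chain. The discrete
reduction of infinite arrays and the decay of capacitance matrices are the
subject of \cite{AmmariMiaoQiu2026,AmmariThalhammer2026}. Exponentially narrow
resonances of large random samples were analyzed by Klopp \cite{Klopp2016} for
one-dimensional lattice operators.

Several of our tools are classical. Fractional moments are due to Aizenman and
Molchanov \cite{AizenmanMolchanov1993}. Their use for eigenfunction correlators
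and for continuum operators comes from \cite{Aizenman1994,AENSS2006}. The gap
estimate combines a sign-reversed test function, as in the \(T\)-coercivity
method \cite{BonnetCiarletZwolf2010}, with the exponential weights of Combes
and Thomas \cite{CombesThomas1973}. The passage from quasimodes to resonances
follows Tang and Zworski \cite{TangZworski1998} and Stefanov
\cite{Stefanov1999}. We include it because the size of the cluster must be
tracked.

\subsection{Organization and notation}

Section~\ref{sec:model} sets up the finite-volume problem.
Section~\ref{sec:gap} proves the screening estimate. Theorems
\ref{thm:localization} and \ref{thm:resonances} are proved in Sections
\ref{sec:localization} and \ref{sec:resonances}. Section~\ref{sec:scope} states
what remains open.

In Sections \ref{sec:model}--\ref{sec:localization}, the constants \(c,C\)
depend only on the materials, on \(D\), and on the numbers fixed in
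Assumption~\ref{ass:standing}. A constant \(C_R\) may also depend on \(R\).
None depends on \(\delta\), \(w\), \(L\), or the realization. We always assume
\(R\ge16\) and \(\delta\le R^{-3}\). Fields are real except when complex
energies or complex functions of \(H\) occur. For a bilinear form we abbreviate
\(\fa(u,u)\) to \(\fa(u)\).

\section{The Finite-Volume Model and the Rigid Decomposition}\label{sec:model}

\subsection{Forms and Green operators}

Let \(L\ge(\Theta+1)R\), and keep only the resonators indexed by \(J_L\). Sums
over resonators run over \(J_L\). Put
\[
  \Omega=\Lambda\setminus\bigcup_j\overline{D_j},\qquad
  B_j=B(x_j,R/4),\qquad \cV=H_0^1(\Lambda)^3 .
\]
Elements of \(\cV\) are extended by zero. Define
\begin{align*}
  \fa(u,v)&=\int_\Lambda C_\delta e(u):e(v)\dd x,\qquad
  \inner{u}{v}_j=\int_{D_j}\rho_Du\cdot v\dd x,\\
  \fm(u,v)&=\sum_j\sigma_j\inner{u}{v}_j+\delta\rho_0\int_\Omega u\cdot v\dd x,
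\end{align*}
and \(\norm{u}_j^2=\inner{u}{u}_j\). Korn's inequality on \(\R^3\) gives
\begin{equation}\label{eq:korn}
  \norm{\nabla u}_{L^2}^2+\delta^{-1}\sum_j\norm{e(u)}_{L^2(D_j)}^2\le C\fa(u).
\end{equation}

Let \(H_L\) be the operator of the form \(\fa\) relative to the inner product
\(\fm\). It is the Dirichlet version of \(H\) and has discrete spectrum. Set
\(q_E=\fa-E\fm\). If \(E\) is not an eigenvalue and \(f\in L^2(D_j)^3\), we
denote by \(G(E)f\in\cV\) the solution \(u\) of
\(q_E(u,\cdot)=\inner{f}{\cdot}_j\).

No eigenfunction of \(H_L\) vanishes on a resonator \(D_j\). Otherwise its
displacement and traction vanish on \(\partial D_j\), so it solves the
constant-coefficient matrix equation in the connected open set
\(\Omega\cup\overline{D_j}\). By analyticity it vanishes there. The same
argument across the other interfaces shows that it is zero.

\subsection{Estimates for the cutoff modes}

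We write \(\phi_{jk}=\phi_k(\cdot-x_j)\) and define the rigid coordinates
\[
  \alpha_{jk}(u)=\inner{u}{\phi_{jk}}_j,\qquad
  \alpha_j(u)=(\alpha_{jk}(u))_{k=1}^m .
\]
For \(\alpha\in\R^m\), let \(\alpha^{\mathrm d}\) consist of the components in
\(\sD\), and \(\alpha^{\mathrm b}\) of the others.

\begin{lemma}\label{lem:modes}
For every \(j\) and every \(\alpha\in\R^m\),
\begin{equation}\label{eq:mode-energy}
  \Bigl|\fa\Bigl(\sum_k\alpha_kv_{jk}\Bigr)-\sum_k\lambda_k\alpha_k^2\Bigr|
  \le C\bigl(R^{-1}|\alpha^{\mathrm b}|^2+R^{-3}|\alpha^{\mathrm d}|^2\bigr).
\end{equation}
If \(k\in\sD\), then \(\norm{v_{jk}}_{L^2}\le C\). Moreover,
\begin{equation}\label{eq:dark-residual}
  \sum_j\sum_{k\in\sD}\bigl|\fa(v_{jk},u)-\lambda_k\alpha_{jk}(u)\bigr|^2
  \le CR^{-3}\fa(u),\qquad u\in\cV .
\end{equation}
The same estimates hold for the infinite array, with \(u\in H^1(\R^3)^3\).
\end{lemma}

\begin{proof}
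Take \(x_j=0\). The field \(U_k\) is the static single-layer potential of the
density \(p_k\) equal to minus its exterior traction. Hence
\(|\nabla^nU_k|\le C_n|x|^{-1-n}\) for \(|x|\ge2\). If \(k\in\sD\), then
\(\int_{\partial D}p_k=0\), and the bound improves to \(C_n|x|^{-2-n}\). This
gives the \(L^2\) estimate. It also gives \eqref{eq:mode-energy}, because the
cutoff changes the field only where \(|x|\ge R/8\).

Let \(k\in\sD\). Since \(v_{jk}\) is rigid on each component of \(D\), Green's
formula gives
\[
  \fa(v_{jk},u)=\int_{\partial D}p_k\cdot u\dd S+\int h_k\cdot u\dd x,
\]
where \(h_k\) is supported in \(R/8\le|x|\le R/4\) and \(|h_k|\le CR^{-4}\).
Testing with fields that are constant on \(B_j\) shows that \(\int h_k=0\). By
Poincar\'e's inequality, the second term is at most
\(CR^{-3/2}\norm{\nabla u}_{L^2(B_j)}\).

If \(u\) is rigid on each component of \(D\), the first term equals
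\(\lambda_k\alpha_{jk}(u)\), by the definition of the capacitance form. For
general \(u\), Korn's inequality on \(D\) and the trace theorem bound the
difference by \(C\norm{e(u)}_{L^2(D)}\). Now square, sum over the disjoint
balls \(B_j\), and use \eqref{eq:korn} and \(\delta\le R^{-3}\).
\end{proof}

\subsection{The rigid decomposition}

Every \(u\in\cV\) has a unique decomposition
\begin{equation}\label{eq:decomposition}
  u=\sum_{j,k}\alpha_{jk}(u)v_{jk}+y,\qquad \alpha_j(y)=0\ \text{ for all }j .
\end{equation}
Outside the balls \(B_j\) one has \(u=y\), and on each resonator
\(\norm{u}_j^2=|\alpha_j(u)|^2+\norm{y}_j^2\).

\begin{lemma}\label{lem:poincare}
If \(y\in\cV\) and \(\alpha_j(y)=0\) for all \(j\), then
\[
  \sum_j\norm{y}_j^2\le C\delta\,\fa(y),\qquad
  \norm{y}_{L^2}^2\le CR^3\fa(y).
\]
\end{lemma}

\begin{proof}
The first bound follows from Korn's inequality on \(D_j\) and \eqref{eq:korn}.

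The balls \(B_j'=B(x_j,(2\Theta+1)R)\), \(j\in J_L\), cover \(\Lambda\) with
bounded overlap. Let \(\bar y\) be the mean of \(y\) on \(B_j'\). The
scale-invariant Sobolev inequality
\(\norm{y-\bar y}_{L^6(B_j')}\le C\norm{\nabla y}_{L^2(B_j')}\), restricted to
\(D_j\), gives
\[
  |\bar y|\le C\bigl(\norm{\nabla y}_{L^2(B_j')}+\norm{y}_j\bigr).
\]
Together with Poincar\'e's inequality, this yields
\(\norm{y}^2_{L^2(B_j')}\le
CR^3(\norm{\nabla y}^2_{L^2(B_j')}+\norm{y}_j^2)\). Summing over \(j\) proves
the second bound.
\end{proof}

\section{Collective Screening and the Uniform Gap Estimate}\label{sec:gap}

\subsection{The detuned form}

Put
\[
  g=C_1R^{-3},\qquad \eta=c_1R^{-3/2},
\]
where \(C_1\) and \(c_1\) are chosen in Proposition~\ref{prop:gap}. For
\(E\in\overline I\), the set of resonant densities is
\[
  S_E=\{t:|Et-\lambda_k|<g\text{ for some }k\in\sD\},\qquad |S_E|\le Cg .
\]
Let \(\theta_j\) be the smallest nonnegative number for which
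\(e_j=E\sigma_j+\theta_j\) satisfies \(|e_j-\lambda_k|\ge g\) for all
\(k\in\sD\). Then
\begin{equation}\label{eq:theta}
  0\le\theta_j\le2\md\,g\,\one_{S_E}(\sigma_j).
\end{equation}
The detuned form is
\[
  \widetilde q(u,v)=q_E(u,v)-\sum_j\theta_j\,\alpha_j(u)\cdot\alpha_j(v).
\]

Fix a smooth map \(\pi:\R^3\to\R^3\) that equals \(x_i\) on \(B(x_i,R/4)\) for
every center, and satisfies \(|\pi(x)-x|\le R/2\) and
\(|\nabla^n\pi|\le C_nR^{1-n}\) for \(n\ge1\). It is obtained by modifying the
identity radially in the disjoint balls \(B(x_i,R/2)\).

\begin{proposition}\label{prop:gap}
There are \(C_1,c_1,c_0,R_1>0\) with the following property. Let \(R\ge R_1\),
\(\delta\le c_0R^{-3}\), \(E\in\overline I\), and let the
\(\sigma_j\in[1,1+w_+]\) be arbitrary. For every \(f\in L^2(D_j)^3\), the
equation \(\widetilde q(u,\cdot)=\inner{f}{\cdot}_j\) has a unique solution
\(u\in\cV\), and
\begin{align}
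  \norm{u}_i&\le Cg^{-1}e^{-\eta|x_i-x_j|}\norm{f}_j,\label{eq:gap-site}\\
  \norm{u}_{H^1(B(x,R))}&\le C_Re^{-\eta|x-x_j|}\norm{f}_j .\label{eq:gap-cell}
\end{align}
The negative index of \(\widetilde q\) is the number of pairs \((i,k)\) with
\(e_i>\lambda_k\).
\end{proposition}

\begin{proof}
Call a pair \((i,k)\) \emph{heavy} if \(e_i>\lambda_k\), and \emph{light}
otherwise. If \(k\notin\sD\), then \(e_i-\lambda_k\ge E_--\lb>0\). Thus all
light pairs are dark. Write \eqref{eq:decomposition} as
\[
  u=u^-+u^++y,
\]
where \(u^-\) and \(u^+\) collect the heavy and light pairs. Denote their
coefficient vectors by \(\alpha^-\) and \(\alpha^+\).

\emph{The heavy subspace.}
Modes belonging to different resonators have disjoint supports. We drop the
mass of the matrix and apply \eqref{eq:mode-energy}. In \(\widetilde q(u^-)\),
a squared coefficient with \(k\notin\sD\) then has weight at most
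\(-(E_--\lb)+CR^{-1}\), and one with \(k\in\sD\) has weight at most
\(-g+CR^{-3}\). Choosing first \(C_1\) and then \(R_1\) large, we obtain
\(g\le1\) and
\begin{equation}\label{eq:negative}
  \widetilde q(u^-)\le-\tfrac12g|\alpha^-|^2 .
\end{equation}

\emph{The complementary subspace.}
Since \(\alpha_i(y)=0\), estimate \eqref{eq:dark-residual} gives
\[
  2|\fa(u^+,y)|\le\tfrac14\fa(y)+CR^{-3}|\alpha^+|^2 .
\]
With \eqref{eq:mode-energy}, this implies
\[
  \fa(u^++y)\ge\sum_{\text{light}}\lambda_k\alpha_{ik}^2
  -CR^{-3}|\alpha^+|^2+\tfrac34\fa(y).
\]
By Lemmas \ref{lem:modes} and \ref{lem:poincare}, the terms subtracted from
\(\fa\) in \(\widetilde q(u^++y)\) are at most
\[
  \sum_{\text{light}}e_i\alpha_{ik}^2+C\delta|\alpha^+|^2+C\delta R^3\fa(y).
\]
For light pairs, \(\lambda_k-e_i\ge g\). If \(C_1\) is large and \(c_0\) is
small, it follows that
\begin{equation}\label{eq:positive}
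  \widetilde q(u^++y)\ge\tfrac12\bigl(g|\alpha^+|^2+\fa(y)\bigr).
\end{equation}
The two subspaces are complementary, so \eqref{eq:negative} and
\eqref{eq:positive} determine the negative index.

\emph{Invertibility.}
Define
\[
  \cT u=u^++y-u^-,\qquad
  \tn{u}^2=\fa(y)+g\bigl(|\alpha^+|^2+|\alpha^-|^2\bigr).
\]
Then \(\tn{\cdot}\) is an equivalent norm on \(\cV\), and \(\cT\) is an
isometric involution. The mixed terms cancel by symmetry, so
\begin{equation}\label{eq:T-coercive}
  \widetilde q(u,\cT u)=\widetilde q(u^++y)-\widetilde q(u^-)\ge\tfrac12\tn{u}^2 .
\end{equation}
The Lax--Milgram lemma gives unique solvability. Lemma~\ref{lem:poincare} also
gives
\begin{equation}\label{eq:norms}
  \norm{u}_i\le Cg^{-1/2}\tn{u},\qquad \norm{u}_{H^1}\le C_R\tn{u}.
\end{equation}

\emph{Exponential decay.}
Let \(u\) be the solution with source \(f\) on \(D_j\). Put
\(\psi(x)=\eta|\pi(x)-x_j|\) and \(\hat u=e^\psi u\), and let \(\hat y\) be the
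remainder of \(\hat u\) in \eqref{eq:decomposition}. The weight \(\psi\) is
constant on each \(B_i\), vanishes on \(B_j\), and satisfies
\(|\nabla\psi|\le C\eta\). Outside the balls \(B_i\) we have
\(\hat u=\cT\hat u=\hat y\). Testing the equation with \(e^\psi\cT\hat u\)
therefore gives
\[
  \inner{f}{\cT\hat u}_j
  =\widetilde q(\hat u,\cT\hat u)-\int_\Omega C_0A:A\dd x,\qquad
  A=\operatorname{sym}(\hat y\otimes\nabla\psi).
\]
The terms linear in \(\nabla\psi\) have cancelled. By
Lemma~\ref{lem:poincare}, the integral is at most
\(C\eta^2R^3\fa(\hat y)=Cc_1^2\fa(\hat y)\). For small \(c_1\), estimates
\eqref{eq:T-coercive} and \eqref{eq:norms} yield
\(\tn{\hat u}\le Cg^{-1/2}\norm{f}_j\). A second application of
\eqref{eq:norms} proves \eqref{eq:gap-site} and \eqref{eq:gap-cell}.
\end{proof}

From now on \(R\ge R_1\) and \(\delta\le c_0R^{-3}\).

\subsection{Consequences for the original operator}

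\begin{corollary}\label{cor:count}
For large \(R\) and every realization, \(H_L\) has exactly \(\md N\)
eigenvalues in \(I\). They all lie within \(g\) of
\(\bigcup_{k\in\sD}[\lambda_k/(1+w),\lambda_k]\).
\end{corollary}

\begin{proof}
If \(E\in\overline I\) is farther than \(g\) from this set, then all
\(\theta_j\) vanish and \(q_E=\widetilde q\) is nondegenerate. This applies to
\(E_\pm\). The negative index is \((m-\md)N\) at \(E_-\) and \(mN\) at \(E_+\).
\end{proof}

Let \(\Phi_n\), \(1\le n\le\md N\), be \(\fm\)-orthonormal eigenfunctions for
the eigenvalues \(E_n\in I\), chosen measurably. We have
\(\alpha_{lk}(u)=\fm(u,\sigma_l^{-1}\one_{D_l}\phi_{lk})\) and
\(\sigma_l\ge1\). Hence Bessel's inequality gives
\begin{equation}\label{eq:bessel}
  \sum_n|\alpha_l(\Phi_n)|^2\le m .
\end{equation}

\begin{corollary}\label{cor:apriori}
If \(E\in I\) is not an eigenvalue and \(u=G(E)f\) with \(f\in L^2(D_j)^3\),
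then
\begin{equation}\label{eq:resolvent-inequality}
  \norm{u}_i\le Cg^{-1}e^{-\eta|x_i-x_j|}\norm{f}_j
  +C\sum_le^{-\eta|x_i-x_l|}\one_{S_E}(\sigma_l)|\alpha_l(u)| .
\end{equation}
The eigenfunctions satisfy
\begin{equation}\label{eq:eigen-local}
  \norm{\Phi_n}_{H^1(B(x,R))}\le C_R\sum_le^{-\eta|x-x_l|}|\alpha_l(\Phi_n)|,
\end{equation}
and
\begin{equation}\label{eq:eigen-sums}
  \sum_n\norm{\Phi_n}_j^2\le C_R,\qquad
  \sum_l|\alpha_l(\Phi_n)|^2\ge C_R^{-1}.
\end{equation}
\end{corollary}

\begin{proof}
The equation for \(u\) reads
\[
  \widetilde q(u,\cdot)=\inner{f}{\cdot}_j
  -\sum_l\theta_l\Bigl\langle\sum_k\alpha_{lk}(u)\phi_{lk},\cdot\Bigr\rangle_l .
\]
Now \eqref{eq:theta} and \eqref{eq:gap-site} give
\eqref{eq:resolvent-inequality}. The same identity with \(f=0\) and \(E=E_n\),
combined with \eqref{eq:gap-cell}, gives \eqref{eq:eigen-local}.

The first bound in \eqref{eq:eigen-sums} follows from \eqref{eq:eigen-local},
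\eqref{eq:bessel}, and Minkowski's inequality. For the second, square
\eqref{eq:eigen-local}, sum over \(x\in R\Z^3\) by Schur's test, and use
\(1=\fm(\Phi_n)\le C\norm{\Phi_n}_{L^2}^2\).
\end{proof}

\section{Fractional Moments and Localization}\label{sec:localization}

\subsection{Averaging over the densities}

Let \(A\subset J_L\) be nonempty, and write
\(\inner{\cdot}{\cdot}_A=\sum_{l\in A}\inner{\cdot}{\cdot}_l\). Replace
\(\sigma_l\) by \(\sigma_l+t\) for \(l\in A\), where \(t\) ranges over a compact
interval \(\mathcal I\) on which all densities are positive. By analytic
perturbation theory \cite[Chapter~VII]{Kato1995}, the eigenvalues \(E_\nu(t)\)
and the normalized eigenfunctions \(\Phi_\nu(t)\) of \(H_L\) can be chosen
analytic in \(t\). Differentiating the eigenvalue equation gives
\begin{equation}\label{eq:hellmann}
  E_\nu'\,\delta_{\nu\nu'}=-E_\nu\inner{\Phi_\nu}{\Phi_{\nu'}}_A
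  \qquad\text{whenever }E_\nu(t)=E_{\nu'}(t).
\end{equation}
No eigenfunction vanishes on a resonator, so each \(E_\nu\) is strictly
decreasing. In particular, for fixed \(E\), the Green operator \(G_t=G(E)\)
exists for all but countably many \(t\). By Fubini's theorem, a fixed \(E\) is
almost surely not an eigenvalue.

\begin{lemma}\label{lem:averaging}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let \(E\in I\), \(0<s<1\), and let \(S\subset\mathcal I\) be measurable.
For \(f,h\in L^2(\bigcup_{l\in A}D_l)^3\),
\[
  \int_S|\inner{G_tf}{h}_A|^s\dd t\le C_s|S|^{1-s}\norm{f}_A^s\norm{h}_A^s .
\]
\item If \(A=\{j\}\) and \(F:I\to[0,\infty]\) is a Borel function, then
\[
  \int_{\mathcal I}\ \sum_{E_\nu(t)\in I}
  F(E_\nu(t))\,|\alpha_j(\Phi_\nu(t))|^2\dd t
  \le\frac{m}{E_-}\int_IF(E)\dd E .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(T_t\) be \(G_t\) followed by restriction to \(\bigcup_{l\in A}D_l\).
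It is compact and self-adjoint for \(\inner{\cdot}{\cdot}_A\). Fix \(t'\) for
which it exists, and let \(\xi_a\) be orthonormal eigenvectors of \(T_{t'}\)
for its nonzero eigenvalues \(\tau_a\). The resolvent identity
\(T_t=T_{t'}+E(t-t')T_tT_{t'}\) gives
\[
  \inner{T_tf}{h}_A
  =\sum_a\frac{\inner{f}{\xi_a}_A\inner{h}{\xi_a}_A}{\tau_a^{-1}-E(t-t')} .
\]
As a function of \(t\), this is the Hilbert transform of a measure of total
variation at most \(\norm{f}_A\norm{h}_A/E\). By the weak-type inequality for
measures \cite{Loomis1946}, its modulus exceeds \(r\) on a set of length at
most \(C\norm{f}_A\norm{h}_A/r\). Integrating the distribution function proves
(i).

(ii) On each branch use \(E=E_\nu(t)\) as the variable of integration, and
write \(t=t_\nu(E)\). By \eqref{eq:hellmann}, the left side equals
\[
  \int_I\frac{F(E)}{E}\sum_\nu\sum_{k=1}^m
  |\inner{\xi_\nu(E)}{\phi_{jk}}_j|^2\dd E,\qquad
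  \xi_\nu(E)=\frac{\Phi_\nu(t_\nu(E))}{\norm{\Phi_\nu(t_\nu(E))}_j},
\]
where the sum is over the branches that attain \(E\). The \(\xi_\nu(E)\) are
orthonormal for \(\inner{\cdot}{\cdot}_j\). When
\(t_\nu(E)\ne t_{\nu'}(E)\), this follows by subtracting the two eigenvalue
equations. When the two parameters agree, it follows from \eqref{eq:hellmann}.
Bessel's inequality now proves (ii).
\end{proof}

\subsection{Decay of fractional moments}

Set \(s=\eps/5\), so that
\begin{equation}\label{eq:s-choice}
  (3/2+\eps)(1-s)>3/2 .
\end{equation}

\begin{theorem}\label{thm:fractional}
There is \(R_0\) such that, under \eqref{eq:regime},
\[
  \EE\norm{G(E)f}_i^s\le C_Re^{-s\eta|x_i-x_j|/2}\norm{f}_j^s
\]
for all \(L\), all \(E\in I\), and every deterministic \(f\in L^2(D_j)^3\).
\end{theorem}

\begin{proof}
Let \(\norm{f}_j=1\), \(u=G(E)f\), and \(F_i=\EE\norm{u}_i^s\).

We first check that \(F_i\) is finite. The joint probability density of the
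\(N\) variables \(\sigma_l\) is bounded. Integrating along the direction
\((1,\dots,1)\) and applying Lemma~\ref{lem:averaging}(i) with \(A=J_L\), we
get \(\EE|\alpha_l(u)|^s<\infty\) for every \(l\). Hence \(F_i<\infty\) by
\eqref{eq:resolvent-inequality}.

Next, fix all densities except \(\sigma_l\). Write \(G_t\) and \(u(t)\) for the
Green operator and the solution when \(\sigma_l=t\). For almost all
\(t,t'\in[1,1+w]\),
\[
  u(t)=u(t')+E(t-t')\,G_t\bigl(u(t')|_{D_l}\bigr).
\]
Pair this identity with the \(m\) vectors \(\phi_{lk}\). Keep \(t'\) fixed, and
apply Lemma~\ref{lem:averaging}(i) with \(A=\{l\}\). Since \(|t-t'|\le w\),
\(|S_E|\le Cg\), and \(g\le w\) for large \(R\), we obtain
\begin{align*}
  \frac{\kappa}{w}\int_{S_E\cap[1,1+w]}|\alpha_l(u(t))|^s\dd t
  &\le\frac{C}{w}\bigl(g+w^sg^{1-s}\bigr)\norm{u(t')}_l^s\\
  &\le C(g/w)^{1-s}\norm{u(t')}_l^s .
\end{align*}
The left side does not depend on \(t'\). Average \(t'\) with the law of
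\(\sigma_l\), and then average over the other densities. This gives the
decoupling inequality
\begin{equation}\label{eq:decoupling}
  \EE\bigl[\one_{S_E}(\sigma_l)|\alpha_l(u)|^s\bigr]\le C(g/w)^{1-s}F_l .
\end{equation}

Raise \eqref{eq:resolvent-inequality} to the power \(s\) and use
\eqref{eq:decoupling}:
\[
  F_i\le Cg^{-s}e^{-s\eta|x_i-x_j|}
  +C(g/w)^{1-s}\sum_le^{-s\eta|x_i-x_l|}F_l .
\]
The separation of the centers gives
\(\sum_le^{-s\eta|x_i-x_l|/2}\le C(\eta R)^{-3}\le CR^{3/2}\). Also
\(g/w\le C_1R^{-3/2-\eps}\). The finite number
\(M=\max_ie^{s\eta|x_i-x_j|/2}F_i\) therefore satisfies
\[
  M\le Cg^{-s}+CR^{3/2-(3/2+\eps)(1-s)}M .
\]
By \eqref{eq:s-choice}, the last coefficient is at most \(1/2\) for large
\(R\). Hence \(M\le Cg^{-s}\).
\end{proof}

\subsection{Eigenfunction correlators}

Define
\[
  Q(i,j)=\sum_n|\alpha_i(\Phi_n)|\,|\alpha_j(\Phi_n)|,\qquad \gamma=s\eta/4 .
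\]

\begin{proposition}\label{prop:correlator}
Under \eqref{eq:regime}, and uniformly in \(L\),
\[
  \EE\,Q(i,j)\le C_Re^{-\gamma|x_i-x_j|}.
\]
\end{proposition}

\begin{proof}
Let \(G'\) be the Green operator obtained by replacing \(\sigma_j\) with an
independent copy \(\sigma_j'\). Put
\[
  Y(E)=wE_+\sum_{k=1}^m\norm{G'(E)\phi_{ik}}_j,
\]
with \(Y(E)=\infty\) where \(G'(E)\) does not exist. This function is
independent of \(\sigma_j\). Whenever \(G'(E_n)\) exists, the eigenvalue
equation gives
\[
  \Phi_n=E_n(\sigma_j-\sigma_j')\,G'(E_n)\bigl(\Phi_n|_{D_j}\bigr).
\]
By the symmetry of \(G'\), it follows that
\(|\alpha_i(\Phi_n)|\le Y(E_n)\norm{\Phi_n}_j\). Consequently
\[
  |\alpha_i(\Phi_n)|
  \le Y(E_n)^{s/2}\bigl(\norm{\Phi_n}_j+|\alpha_i(\Phi_n)|\bigr).
\]
The Cauchy--Schwarz inequality, \eqref{eq:bessel}, and \eqref{eq:eigen-sums}
now yield
\[
  Q(i,j)^2\le C_R\sum_nY(E_n)^s|\alpha_j(\Phi_n)|^2 .
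\]
Average first over \(\sigma_j\), using Lemma~\ref{lem:averaging}(ii), and then
apply Theorem~\ref{thm:fractional}:
\[
  \EE\,Q(i,j)^2\le\frac{C_R}{w}\int_I\EE\,Y(E)^s\dd E
  \le C_Re^{-s\eta|x_i-x_j|/2}.
\]
Here \(w^{-1}\le R^{3/2}\) has been absorbed into \(C_R\). Jensen's inequality
completes the proof.
\end{proof}

\subsection{Passage to the infinite array}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
Conjugate \(H\) and \(H_L\) by the square roots of their densities, so that
they act in the unweighted space \(L^2(\R^3)^3\), and extend \(H_L\) by zero
outside \(\Lambda\). The cutoffs \(\chi(\pi(x)/n)\) are constant near each
resonator, and their first two derivatives tend uniformly to zero as
\(n\to\infty\). Multiplying by them shows that the compactly supported elements
of the domain of \(H\) form a core. On each such element, \(H_L=H\) for large
\(L\). Hence \(H_L\to H\) in the strong resolvent sense.

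(i) An open set that contains no spectrum of any \(H_L\) contains no spectrum
of \(H\). The inclusion thus follows from Corollary~\ref{cor:count}.

Let \(k\in\sD\) and \(E_0=\lambda_k/\sigma_j\). For the infinite array,
\[
  |\fm(v_{jk},u)-\sigma_j\alpha_{jk}(u)|\le C\delta^{1/2}\fm(u)^{1/2}.
\]
Together with \eqref{eq:dark-residual}, this gives
\[
  |\fa(v_{jk},u)-E_0\fm(v_{jk},u)|
  \le CR^{-3/2}\bigl(\fa(u)+\fm(u)\bigr)^{1/2}.
\]
Thus the spectral measure \(\nu\) of \(v_{jk}\), for the inner product \(\fm\),
satisfies
\[
  \int\frac{(E-E_0)^2}{E+1}\dd\nu(E)\le CR^{-3}.
\]
The integrand is bounded below on \([0,\infty)\setminus I\), and
\(\fm(v_{jk})\ge1\). This proves the second assertion of (i).

(ii) If \(h\) is supported in \(I\) and \(|h|\le1\), the eigenfunction
expansion and \eqref{eq:eigen-local} give
\[
  \norm{\one_xh(H_L)\one_{x'}}\le Z_L
  :=C_R\sum_{i,l}e^{-\eta|x-x_i|}\,Q(i,l)\,e^{-\eta|x_l-x'|}.
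\]
Since \(\gamma\le\eta/4\), Proposition~\ref{prop:correlator} implies
\(\EE Z_L\le C_Re^{-\gamma|x-x'|}\).

For \(h\in C_c(I)\) with \(|h|\le1\), strong resolvent convergence along
integer values of \(L\) gives \(\norm{\one_xh(H)\one_{x'}}\le\liminf Z_L\).
This bounds the total variation on \(I\) of the corresponding spectral
measures. The same inequality therefore holds for \(h(H)P\) with any Borel
function \(|h|\le1\). Fatou's lemma proves (ii).

(iii) By (ii), almost surely, for every \(x'\in R\Z^3\),
\begin{equation}\label{eq:almost-sure}
  \sum_{x\in R\Z^3}e^{\gamma|x-x'|/2}
  \sup_{|h|\le1}\norm{\one_xh(H)P\one_{x'}}<\infty .
\end{equation}
The mass of \(e^{\ii tH}P\one_{x'}f\) outside a large ball is then small
uniformly in \(t\). The operators \(\one_x(H+1)^{-1}\) are compact, so the RAGE
theorem places \(P\one_{x'}f\) in the pure point subspace. These vectors span a
dense subspace of the range of \(P\).

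Taking \(h=\one_{\{E\}}\) in \eqref{eq:almost-sure} shows that each eigenspace
with \(E\in I\) is the closed span of exponentially decaying functions. The
Gram--Schmidt procedure gives the required basis.
\end{proof}

\section{Resonances of Large Open Clusters}\label{sec:resonances}

In this section \(R,\delta,w\) are fixed. Constants may depend on them, but not
on \(L\), \(b\), or the realization, and \(L\) is large. Unmarked norms and
inner products refer to \(L^2(\rho_\delta\dd x)^3\).

\subsection{Localized quasimodes}

\begin{lemma}\label{lem:quasimodes}
There are \(c\in(0,1)\) and \(C>0\) such that, for \(C\log L\le b\le L\), the
following holds with probability at least \(1-e^{-cb}\). There are at least
\((\md-Cb/L)N\) functions \(u_n\) in the domain of \(\cL_L\), supported in
\(\Lambda\), and numbers \(z_n\) in a fixed compact subset of \(\delta I\),
such that
\[
  \norm{(\cL_L-z_n)u_n}\le e^{-cb},\qquad
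  |(u_n,u_{n'})-\delta_{nn'}|\le e^{-cb}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:correlator} and Markov's inequality, outside an event
of probability \(CN^2e^{-\gamma b/2}\) one has
\begin{equation}\label{eq:good-event}
  Q(i,l)\le e^{-\gamma b/2}\qquad\text{whenever }|x_i-x_l|\ge b .
\end{equation}
Let \(J'\) be the set of centers within distance \(2b\) of \(\partial\Lambda\).
Then \(|J'|\le CNb/L\).

By \eqref{eq:eigen-sums}, there is \(c_2>0\) such that
\(\sum_l|\alpha_l(\Phi_n)|^2\ge2c_2\) for every \(n\). Discard the indices
\(n\) for which \(\sum_{l\in J'}|\alpha_l(\Phi_n)|^2\ge c_2\). By
\eqref{eq:bessel}, there are at most \(m|J'|/c_2\) of them.
Corollary~\ref{cor:count} shows that at least \((\md-Cb/L)N\) indices remain.

For each remaining \(n\), some \(i\notin J'\) satisfies
\(|\alpha_i(\Phi_n)|^2\ge c_2/N\). By \eqref{eq:good-event},
\[
  |\alpha_l(\Phi_n)|\le CN^{1/2}e^{-\gamma b/2}
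\]
for every center \(x_l\) within distance \(b\) of \(\partial\Lambda\). All
other centers have distance at least \(b-1\) from the shell
\(\Sigma=\{L-1<|x|<L\}\). Hence \eqref{eq:eigen-local} and \eqref{eq:bessel}
give
\[
  \norm{\Phi_n}_{H^1(\Sigma)}\le L^Ce^{-\gamma b/2}.
\]

Choose \(\chi_L\in C_c^\infty(\Lambda)\) equal to one on \(B(0,L-1)\), with
derivatives bounded independently of \(L\). Put
\[
  u_n=\delta^{1/2}\chi_L\Phi_n,\qquad z_n=\delta E_n .
\]
The shell lies in the matrix, so \(u_n\) belongs to the domain of \(\cL_L\).
The residual is a first-order commutator supported in \(\Sigma\). Both errors
in the statement are therefore bounded by
\(C\max_n\norm{\Phi_n}_{H^1(\Sigma)}\). Powers of \(L\) are absorbed because
\(b\ge C\log L\). The location of the \(z_n\) follows from
Corollary~\ref{cor:count}.
\end{proof}

\subsection{A bound on the continued resolvent}

\begin{lemma}\label{lem:circle}
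Let \(z_*\in\delta I\) and \(e^{-L}\le\varrho\le L^{-1}\). There is
\(r\in[\varrho/2,\varrho]\) such that
\[
  \norm{\cR_L(z)}\le\exp(L^C)\qquad\text{for }|z-z_*|=r .
\]
\end{lemma}

\begin{proof}
Let \(X=H^1(\Lambda)^3\), and regard its anti-dual \(X^*\) as a space of forces
supported in \(\overline\Lambda\). Let \(\mathsf G_0(z):X^*\to X\) be
convolution with the outgoing Kupradze tensor of the matrix. For
\(\operatorname{Im}z>0\), let \(\mathsf G(z):X^*\to X\) be the solution operator
of \(-\nabla\cdot(C_\delta e(u))-z\rho_\delta u=f\) in \(\R^3\) for the finite
cluster. Thus \(\cR_L(z)=\mathsf G(z)\rho_\delta\). Define \(W(z):X\to X^*\) by
\[
  \inner{W(z)u}{v}
  =\int_\Lambda(C_\delta-C_0)e(u):\overline{e(v)}\dd x
  -z\int_\Lambda(\rho_\delta-\rho_0)u\cdot\overline v\dd x .
\]
For \(\operatorname{Im}z>0\), the resolvent identities give
\[
  \mathsf G=(1+\mathsf G_0W)^{-1}\mathsf G_0,\qquad
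  (1+\mathsf G_0W)^{-1}=1-\mathsf GW .
\]

Put \(z_0=z_*+\ii/L\) and \(\Delta=\{|z-z_0|\le10/L\}\). The spectral theorem
and Korn's inequality bound \(\mathsf G(z_0)\) and \(\mathsf G_0(z_0)\) by
\(CL\). Define
\[
  \cK(z)=\bigl(1-\mathsf G(z_0)W(z_0)\bigr)
  \bigl[\mathsf G_0(z)W(z)-\mathsf G_0(z_0)W(z_0)\bigr].
\]
Then \(\cK\) is holomorphic near \(\Delta\), \(\cK(z_0)=0\), and
\begin{equation}\label{eq:continuation}
  \mathsf G(z)
  =(1+\cK(z))^{-1}\bigl(1-\mathsf G(z_0)W(z_0)\bigr)\mathsf G_0(z).
\end{equation}

We claim that the bracket in the definition of \(\cK\) maps \(X\) to
\(H^2(\Lambda)^3\) with norm at most \(L^C\). It equals
\[
  \bigl(\mathsf G_0(z)-\mathsf G_0(z_0)\bigr)W(z)
  -(z-z_0)\,\mathsf G_0(z_0)(\rho_\delta-\rho_0).
\]
The second term is controlled by \(\norm{\mathsf G_0(z_0)}_{L^2\to H^2}\le CL\).
For the first, the Kupradze tensor is the Kelvin tensor plus a constant plus a
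series of terms homogeneous of degrees \(1,2,\dots\) in \(x\). On \(\Delta\),
both wave numbers have imaginary parts \(O(1/L)\). Hence the kernel of
\(\mathsf G_0(z)-\mathsf G_0(z_0)\) and its derivatives up to order three are
\(O(1+|x|^{-2})\) for \(|x|\le3L\). Young's inequality gives a bound \(CL^3\)
from \(X^*\) to \(H^2(\Lambda)^3\). This proves the claim, and also shows that
\(\norm{\mathsf G_0(z)}\le L^C\) on \(\Delta\).

By scaling, the \(n\)th singular value of the embedding
\(H^2(\Lambda)\to H^1(\Lambda)\) is at most \(CLn^{-1/3}\). Hence the Schatten
norm \(\norm{\cK(z)}_4\) is at most \(L^C\) on \(\Delta\), and
\eqref{eq:continuation} continues \(\mathsf G\) meromorphically. The
regularized determinant \(d(z)=\det_4(1+\cK(z))\) is holomorphic, satisfies
\(d(z_0)=1\), and obeys \cite[Section~XI.9]{DunfordSchwartz1963}
\[
  |d(z)|+|d(z)|\,\norm{(1+\cK(z))^{-1}}
  \le\exp\bigl(C(1+\norm{\cK(z)}_4^4)\bigr)\le\exp(L^C).
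\]
Jensen's formula bounds the number of zeros of \(d\) in \(|z-z_0|\le5/L\) by
\(L^C\). We can therefore choose \(r\in[\varrho/2,\varrho]\) so that the circle
\(|z-z_*|=r\) has distance at least \(\varrho L^{-C}\) from these zeros.

Divide \(d\) by the Blaschke product of these zeros in the disk
\(|z-z_0|<5/L\), and apply Harnack's inequality. On the chosen circle this
gives
\[
  \log|d(z)|\ge-L^C\bigl(1+\log(1/\varrho)\bigr).
\]
Since \(\varrho\ge e^{-L}\), the lemma follows from \eqref{eq:continuation},
after increasing \(C\).
\end{proof}

\subsection{From quasimodes to resonances}

\begin{proof}[Proof of Theorem~\ref{thm:resonances}]
Work on the event of Lemma~\ref{lem:quasimodes}, and put
\(r_n=(\cL_L-z_n)u_n\). Both \(u_n\) and \(r_n\) are supported in \(\Lambda\).
Therefore
\begin{equation}\label{eq:quasimode-identity}
  \cR_L(z)\bigl(r_n+(z_n-z)u_n\bigr)=u_n,\qquad \operatorname{Im}z>0 .
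\end{equation}
Letting \(z\to z_n\) gives \(\norm{\cR_L(z_n+\ii0)}\ge\frac12e^{cb}\). Take
\(b\) to be a small fixed multiple of \(L\), so that at least one quasimode
exists. This proves (ii), after decreasing \(c\).

For (i), let \(\varrho=e^{-cb/2}\). Consider all poles of \(\cR_L\) in the
union of the disks \(|z-z_n|\le\varrho\). Let \(\Pi\) be the orthogonal
projection in \(L^2(\Lambda,\rho_\delta\dd x)^3\) onto the span of the ranges of
all their singular Laurent coefficients. The total multiplicity of these poles
is at least the rank of \(\Pi\).

The function \(F(z)=(1-\Pi)\cR_L(z)\) is holomorphic in each disk. By
Lemma~\ref{lem:circle} and the maximum principle,
\[
  \norm{F(z)}\le e^M\quad\text{for }|z-z_n|\le\varrho/2,\qquad M=L^C .
\]
Self-adjointness gives \(\norm{F(z)}\le1/\operatorname{Im}z\) in the upper
half-plane.

Put \(\tau=\varrho/(8M)\), and consider the half-disk
\[
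  \{z:|z-z_n-\ii\tau|<\varrho/4,\ \operatorname{Im}z<\tau\}.
\]
On its diameter \(\norm{F}\le1/\tau\). Seen from \(z_n\), its semicircle has
harmonic measure \((4/\pi)\arctan(4\tau/\varrho)\le1/M\). Since
\(\log\norm{F}\) is subharmonic,
\[
  \norm{F(z_n)}\le e/\tau\le CM/\varrho .
\]
Apply \(1-\Pi\) to \eqref{eq:quasimode-identity} and let \(z\to z_n\). We
obtain
\[
  \norm{(1-\Pi)u_n}\le\norm{F(z_n)}\,\norm{r_n}\le CMe^{-cb/2}.
\]

There are at most \(\md N\) quasimodes. If the constant in \(b\ge C\log L\) is
large, the Gram matrix of the vectors \(\Pi u_n\) is within \(1/2\) of the
identity. These vectors are then linearly independent, so the rank of \(\Pi\)
is at least \((\md-Cb/L)N\).

Each pole counted lies within \(\varrho\) of a fixed compact subset of
\(\delta I\). Thus \(\zeta=\sqrt z\) satisfies
\(\operatorname{Re}\zeta^2\in\delta I\) and
\(|\operatorname{Im}\zeta|\le C\varrho\). Decreasing \(c\) proves (i).
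\end{proof}

\section{Concluding Remarks and Scope}\label{sec:scope}

For one cluster, the total force decides whether a mode radiates at leading
order. In a large dilute array, the same distinction produces localization:
the bright modes supply the screening, and the dark modes above them are
trapped by it. Consequently, in the dark band, no limiting absorption estimate
that is uniform in frequency can have a constant polynomial in \(N\).

Several questions are left open. We prove nothing about the band generated by
the bright modes. Proposition~\ref{prop:gap} shows that the dark band of an
array without disorder has width \(O(R^{-3})\) around each dark eigenvalue.
This suggests that the condition \(w\ge R^{-3/2+\eps}\) can be weakened to
\(w\ge R^{-3+\eps}\). Theorem~\ref{thm:resonances} gives upper bounds on the
widths, and we do not prove matching lower bounds. Finally, the averaging lemma
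uses the monotone dependence on the densities and their continuous
distribution. Disorder in the sizes or positions alone, or densities taking
only two values, would need a different probabilistic argument.

\end{document}
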